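\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf 1(#1)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inj}{inj}

\title{The Altshuler--Shklovskii Formulas for Unimodular Band Matrices:\\ a Short Proof}
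\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Knowles proved that the mesoscopic density correlations of a random band matrix with unimodular entries obey the power laws predicted by Altshuler and Shklovskii. Their argument extends over two long papers. We give a short, self-contained proof, in all dimensions, for both symmetry classes, and on the same range of energy scales. We expand in closed walks that are nonbacktracking also at their starting point, and use positivity to trap the covariance between two sums over polygon gluings. The result is slightly stronger than the original one: the volume may be arbitrarily large, and the error term is uniform in the energies.
\end{abstract}

\section{Introduction}

The spectrum of a large random matrix can be examined at many resolutions. At the coarsest one sees the semicircle law, and at the finest the repulsion of neighbouring eigenvalues. In between lie the \emph{mesoscopic} scales, on which a spectral window is short but contains many eigenvalues. If the matrix has a spatial structure, then the fluctuations on these scales record how a quantum particle spreads through space.

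\subsection{Mesoscopic statistics}

Let $\mathcal N_\eta(E)$ be the number of energy levels of a weakly disordered $d$-dimensional conductor in a window of width $\eta$ around $E$. Suppose that a diffusing particle needs much longer than $\eta^{-1}$ to cross the sample. Altshuler and Shklovskii \cite{AS} predicted that the variance of $\mathcal N_\eta(E)$ is then proportional to $\eta^{d/2}$ for $d\le3$, and that the covariance of two windows at distance $\omega\gg\eta$ is proportional to $\omega^{d/2-2}$ for $d=1,3$. Argaman, Imry and Smilansky \cite{AIS} explained these laws semiclassically. If each periodic orbit is correlated only with itself and with its time reversal, then orbits of period $n$ contribute $n$ times the classical return probability, which is of order $n^{-d/2}$.

\subsection{Outline of results}

For random band matrices with band width $W$, smoothed versions of both laws were proved by Erd\H{o}s and Knowles \cite{EK1,EK2} on scales $\eta\gg W^{-d/3}$. We reprove the main results of \cite{EK1}, namely Theorems 2.2--2.4 there. Our leading term is a single sum over periods $n$, of exactly the semiclassical form.

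We use no result of \cite{EK1,EK2} and no local semicircle law. The only outside inputs are the inequalities of Hoeffding and Efron--Stein and a few classical formulas for special functions, which are stated where they are needed.

\subsection{Summary of previous related results}

\paragraph{Band matrices.}
Nonbacktracking expansions and their reduction to diagrams were developed by Feldheim and Sodin \cite{FS}, and were applied to band matrices in \cite{So,EK0,LZ1}. Upper and lower bounds on the number of walks belonging to a diagram already play a role in \cite{FS,So,LZ1}. The closest work is of course \cite{EK1,EK2}, and several ideas below come from there: the $2/3$-rule, the separate treatment of large and small skeletons, the power counting along a spanning tree, and the observation that a vertex of degree three forces a ``domestic'' edge whose length can be summed with cancellation. For macroscopic fluctuations see \cite{LS,Sh}, and for recent progress on microscopic scales see \cite{YY,ER}.

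\paragraph{Trace formulas.}
Lemma \ref{lem:trace} is a known form of the Ihara--Bass formula \cite{Ba}. It has been used to study spectral fluctuations of regular graphs \cite{OS,DJPP} and of mean-field matrices \cite{Ka}. Lee \cite{Lee} applies it to random regular graphs on logarithmic mesoscopic scales, with coefficient asymptotics and band-limited test functions similar to those in Sections \ref{sec:coeff} and \ref{sec:conclusion}. Maltsev and Osman \cite{MO} justify the diagonal approximation for two models of random quantum graphs.

\paragraph{Polygon gluings.}
The description of Wick pairings by gluings is classical \cite{HZ}. For matrices with a variance profile it is used by Liu and Zou \cite{LZ2}.

\paragraph{Conventions.}
Throughout, $W$ is large. The positive constants $C$ and $c$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on the test functions and on all parameters declared fixed. They never depend on $W$, $L$ or the energies. We write $O(M^{-\infty})$ for a quantity that is $O(M^{-p})$ for every fixed $p$. Expectation and covariance are denoted by $\avg X$ and $\avg{X;Y}=\avg{XY}-\avg X\avg Y$.

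\section{Setup and Results}

\subsection{Definitions and assumptions}

Fix $d\ge1$. Let $\T=(\Z/L\Z)^d$ and $N=L^d$, and assume that
\begin{equation}\label{LW}
L\ge W^{1+d/6}.
\end{equation}
We write $x\sim y$ if the periodic Euclidean distance between $x,y\in\T$ lies in $[1,W]$, and then call $\{x,y\}$ a \emph{bond}. Every site has the same number $M\asymp W^d$ of neighbours. Set
\[
\eps=\frac1{M-1},\qquad \cI=1+\eps,\qquad P_{xy}=\frac{\ind{x\sim y}}M,\qquad S_{xy}=\eps\,\ind{x\sim y}=\cI P_{xy}.
\]
The band matrix is $H_{xy}=\sqrt{S_{xy}}\,A_{xy}$, where $A=A^*$ has independent entries up to symmetry. They are uniformly distributed on $\{\pm1\}$ if $\beta=1$, and on the unit circle if $\beta=2$. The semicircle density is $\nu(E)=\frac2\pi\sqrt{1-E^2}$.

A \emph{test function} is a real function $\phi$ with nonzero integral, of one of the following two types.
\begin{itemize}
\item[\textbf{(C1)}] $\phi(x)=2/(x^2+1)$.
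\item[\textbf{(C2)}] $\phi$ is smooth and decays faster than any power.
\end{itemize}
Here smooth means that each derivative is bounded, so that, by interpolation, (C2) describes the Schwartz functions.\footnote{The word is not quantified in \cite{EK1}, but control of the derivatives is needed there too. Without it the quantity $V_1(\phi,\phi)$ below can be infinite.} The correlation studied below is unchanged if $\phi$ is multiplied by a constant. As in \cite{EK1}, we therefore normalize $\int\phi=2\pi$. Equivalently $\widehat\phi(0)=1$, where $\widehat\phi(t)=\frac1{2\pi}\int\ee^{\ii xt}\phi(x)\dd x$. For both types $\widehat\phi$ decays faster than any power.

Fix $\rho\in(0,1/3)$, $\kappa>0$, and two test functions $\phi_1,\phi_2$ of the same type. Let
\[
\eta=M^{-\rho},\qquad -1+\kappa\le E_1\le E_2\le1-\kappa,\qquad E=\frac{E_1+E_2}2,\qquad\omega=E_2-E_1 .
\]
The smoothed densities of states are
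\[
Y_i=\frac1N\tr f_i(H/2),\qquad f_i(x)=\frac1\eta\,\phi_i\Bigl(\frac{x-E_i}\eta\Bigr)\qquad(i=1,2).
\]
These assumptions are in force for the rest of the paper.

\subsection{Band matrices}

Denote the Chebyshev coefficients of a function $f$ by
\[
c_n(f)=\frac1\pi\int_0^\pi f(\cos\alpha)\cos(n\alpha)\dd\alpha,
\]
and define
\begin{equation}\label{Theta}
\cV=\sum_{n\ge3}n\,c_n(f_1)\,c_n(f_2)\tr P^n,\qquad
\Theta=\frac2\beta\Bigl(\frac WL\Bigr)^d\frac{\cV}{\avg{Y_1}\avg{Y_2}} .
\end{equation}

\begin{theorem}[Density-density correlations]\label{thm:main}
We have $\avg{Y_i}=2\pi\nu(E_i)+O(\eta)$ and, for every fixed $\delta\in(0,1-3\rho)$,
\begin{equation}\label{main}
\frac{\avg{Y_1;Y_2}}{\avg{Y_1}\avg{Y_2}}=\frac1{(LW)^d}\bigl(\Theta+O(M^{-\delta})\bigr).
\end{equation}
\end{theorem}

The next two theorems evaluate $\Theta$. We abbreviate $\nu=\nu(E)$, and for $d\le3$ we set
\[
V_d(\phi_1,\phi_2)=\int_\R|t|^{1-d/2}\,\overline{\widehat\phi_1(t)}\,\widehat\phi_2(t)\dd t,\qquad
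K_1=-\frac\pi{\sqrt2},\quad K_2=0,\quad K_3=\sqrt2\,\pi^2 .
\]

\begin{theorem}[The leading term for $\omega=0$]\label{thm:var}
Let $\omega=0$.
\begin{itemize}
\item[(i)] If $d\le3$ then
\[
\Theta=\frac{(d+2)^{d/2}}{2\beta\pi^{2+d}\nu^4}\Bigl(\frac\eta\nu\Bigr)^{d/2-2}\bigl(V_d(\phi_1,\phi_2)+O(\sqrt\eta)\bigr).
\]
\item[(ii)] If $d=4$ then $\Theta=\dfrac{36}{\beta\pi^6\nu^4}\bigl(|\log\eta|+O(1)\bigr)$.
\end{itemize}
\end{theorem}

\begin{theorem}[The leading term for $\omega\gg\eta$]\label{thm:corr}
Let $\eta\le M^{-\tau}\omega$ for a fixed $\tau>0$.
\begin{itemize}
\item[(i)] If $d\le3$ then
\[
\Theta=\frac{(d+2)^{d/2}}{2\beta\pi^{2+3d/2}\nu^4}\Bigl(\frac\omega\nu\Bigr)^{d/2-2}\bigl(K_d+O(\sqrt\omega+M^{-\tau})\bigr).
\]
\item[(ii)] If $d=2$ then, in the case \textup{(C1)},
\[
\Theta=\frac8{\beta\pi^5\nu^4}\Bigl(\frac{\pi\nu\eta}{\omega^2+4\eta^2}-\frac{|\log\omega|}3+O(1)\Bigr).
\]
In the case \textup{(C2)} the same formula holds without the first term in the parentheses.
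\item[(iii)] If $d=4$ then $\Theta=\dfrac{36}{\beta\pi^6\nu^4}\bigl(|\log\omega|+O(1)\bigr)$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{EK1} it is also assumed that $\omega$ is small and that $L\le W^C$, or $L\le\exp(W^c)$ for analytic test functions. The error in \eqref{main} carries there an additional factor $(\omega+\eta)^{-1/2}$ for $d=1$ and $|\log(\omega+\eta)|$ for $d=2$. The function $\Theta$ of \cite{EK1} is defined by a fourfold sum. We check in Section \ref{sec:compare} that it agrees with \eqref{Theta} up to the error in \eqref{main}.
\end{remark}

\begin{remark}
As printed, \cite[Theorem 2.3(ii)]{EK1} has an extra factor $V_4=2$ in front of $|\log\eta|$. This appears to be a misprint: the constant in Theorem \ref{thm:var}(ii) is the one that follows from \cite[Proposition 4.1(iii)]{EK1}.
\end{remark}

\subsection{Structure of the proof}

Three choices keep the proof short.

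First, we expand in Chebyshev polynomials of the first kind rather than the second. The resulting walks have no tail at their starting point. The eight leading skeletons of \cite{EK1}, or sixteen for $\beta=1$, are thereby replaced by a cycle, and the power counting has no exceptional vertices.

Second, the covariance of any two walks is nonnegative. We can therefore bound the covariance of two traces from above by a sum over pairings with unrestricted labels, and from below by a sum with distinct labels (Lemma \ref{lem:sandwich}). Although the final series oscillates, the gap between these bounds is small enough to be summed in absolute value. This replaces the analysis of general partitions and of coinciding labels in \cite{EK2}. Oscillation enters the estimate of the graphs only once, through a scalar summation by parts.

Third, we truncate the expansion in variance rather than pointwise. All errors are then proportional to $N$, and no upper bound on $L$ is required.

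Section \ref{sec:expansion} collects three preliminary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, for both values of $\beta$ at once. Theorems \ref{thm:var} and \ref{thm:corr} are proved in Section \ref{sec:asymptotics}.

\section{The path expansion}\label{sec:expansion}

Fix $\delta\in(0,1-3\rho)$. We shall keep walks of length at most $\ell$ and discard errors of size $\Delta$, where
\begin{equation}\label{ell}
\ell=M^\mu,\qquad\mu=\frac{1-\delta}3\in\Bigl(\rho,\frac13\Bigr),\qquad\Delta=\frac{N\ell^3}{M^2}=\frac NM\,M^{-\delta}.
\end{equation}
Note that $\cI^n=1+O(n/M)$ for $n=O(\ell)$.

\subsection{Expansion in closed nonbacktracking walks}

Let $\mathcal W_n$ be the set of sequences $w=(x_j)_{j\in\Z/n\Z}$ in $\T$ such that $x_j\sim x_{j+1}$ and $x_j\ne x_{j+2}$ for all $j\in\Z/n\Z$. It is empty for $n=1,2$. Define
\[
H_w=\prod_jH_{x_jx_{j+1}},\qquad X_n=\sum_{w\in\mathcal W_n}H_w .
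\]
Let $T_n$ and $U_n$ be the Chebyshev polynomials of the first and second kind, with $U_{-1}=0$.

\begin{lemma}\label{lem:trace}
For $n\ge1$ we have $2\tr T_n(H/2)=X_n-\ind{n\text{ even}}\,N(1-\eps)\eps^{n/2-1}$.
\end{lemma}

\begin{proof}
Let $H^{(n)}_{xy}$ be the sum of $H_{x_0x_1}\cdots H_{x_{n-1}x_n}$ over all walks from $x$ to $y$ with $x_j\ne x_{j+2}$ for $0\le j\le n-2$. Since $|H_{xy}|^2=\eps$ on each bond,
\[
H^{(1)}=H,\qquad H^{(2)}=H^2-\cI,\qquad H^{(n+1)}=HH^{(n)}-H^{(n-1)}\quad(n\ge2).
\]
Hence $H^{(n)}=(U_n-\eps U_{n-2})(H/2)$ for $n\ge1$. As $U_n-U_{n-2}=2T_n$, we get
\begin{equation}\label{Hn}
H^{(n)}-H^{(n-2)}=(2T_n-2\eps T_{n-2})(H/2)\qquad(n\ge3).
\end{equation}
A walk contributing to $\tr H^{(n)}$ consists, in a unique way, of a tail of length $j\ge0$, an element of $\mathcal W_{n-2j}$, and the reversed tail. For $j\ge1$ a given element has $(M-2)(M-1)^{j-1}$ possible tails, each of weight $\eps^j$. Thus
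\[
\tr H^{(n)}=X_n+(1-\eps)\sum_{1\le j<n/2}X_{n-2j},
\]
and the trace of \eqref{Hn} is $X_n-\eps X_{n-2}$. So $D_n=2\tr T_n(H/2)-X_n$ satisfies $D_n=\eps D_{n-2}$ for $n\ge3$. Finally, $D_1=0$ and $D_2=-N(1-\eps)$.
\end{proof}

\subsection{The coefficients}\label{sec:coeff}

We call $a:[0,\infty)\to\C$ an \emph{amplitude} if $|a^{(j)}(t)|\le C_{j,p}(1+t)^{-p}$ for all $j,p\ge0$. The function may depend on $W$ and on the energies, but the constants may not. Write $E_i=\cos\theta_i$ with $\theta_i\in(0,\pi)$, and $v_i=\sin\theta_i\ge c$.

\begin{lemma}\label{lem:coeff}
There are amplitudes $a_1,a_2$ such that, uniformly in $n\ge0$ and $t\ge0$,
\begin{equation}\label{cn}
c_n(f_i)=\re\bigl(\ee^{\ii n\theta_i}a_i(n\eta)\bigr)+O(M^{-\infty}),\qquad
a_i(t)=\frac2{v_i}\,\overline{\widehat\phi_i(t/v_i)}+O(\eta).
\end{equation}
Moreover, for $n\ge0$ and $0\le J\le\ell$,
\begin{equation}\label{cbounds}
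\Bigl|\sum_{j=0}^Jc_{n+2j}(f_i)\Bigr|\le C,\qquad\qquad\sum_{m>\ell/6}m\,|c_m(f_i)|=O(M^{-\infty}).
\end{equation}
In particular $|c_n(f_i)|\le C$.
\end{lemma}

\begin{proof}
We drop the index $i$. In the case (C1), let $\zeta=\theta+\ii\eta/v+O(\eta^2)$ solve $\cos\zeta=E-\ii\eta$. Summing two geometric series gives
\[
\frac1{\sin\zeta}\Bigl(1+2\sum_{n\ge1}\ee^{\ii n\zeta}\cos n\alpha\Bigr)=\frac{\ii}{\cos\alpha-E+\ii\eta},
\]
and the real part of the right-hand side is $f(\cos\alpha)/2$. Since $\widehat\phi(t)=\ee^{-|t|}$, \eqref{cn} holds with $a(t)=2\ee^{\ii t(\zeta-\theta)/\eta}/\sin\zeta$.

In the case (C2), fix $\chi\in C_c^\infty(0,\pi)$ equal to one where $|\cos\alpha|\le1-\kappa/2$. Inserting $\chi$ into the integral defining $c_n(f)$ changes it by $O(M^{-\infty})$. The substitution $\alpha=\theta+\eta y$ then gives the first formula in \eqref{cn}, with
\[
a(t)=\frac1\pi\int\ee^{\ii ty}\psi(y)\dd y,\qquad\psi(y)=\chi(\theta+\eta y)\,\phi(z(y)),\qquad z(y)=\frac{\cos(\theta+\eta y)-\cos\theta}\eta .
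\]
On the support of $\psi$ we have $-z(y)/y\asymp1$ and $z(y)=-vy+O(\eta y^2)$, and each derivative of $z$ is bounded. So the Schwartz seminorms of $\psi$ are bounded, and $\int|\psi(y)-\phi(-vy)|\dd y=O(\eta)$. Hence $a$ is an amplitude and satisfies the second formula in \eqref{cn}.

The partial sums of $\sum_j\ee^{2\ii j\theta}$ are bounded by $1/v$, and $a$ has bounded variation. Summation by parts therefore gives the first bound in \eqref{cbounds}. The second follows from $|c_m(f)|\le C_p\eta^{-1}(m\eta)^{-p}$, which is obtained by integrating the periodic function $f(\cos\alpha)$ by parts $p$ times.
\end{proof}

\subsection{The return probability}

The eigenvalues of $P$ are the numbers $\lambda(q)=M^{-1}\sum_{1\le|x|\le W}\cos(q\cdot x)$, where $x\in\Z^d$ and $q$ runs through the dual torus $\T^*=(2\pi/L)\T$.

\begin{lemma}\label{lem:walk}
We have $\lambda(q)\ge-1+c$. For $2\le n\le\ell$,
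\begin{equation}\label{lclt}
\Bigl(\frac WL\Bigr)^d\tr P^n=\Bigl(\frac{d+2}{2\pi n}\Bigr)^{d/2}\Bigl(1-\frac{\gamma_d}n+O\bigl(n^{-2}+W^{-1}\bigr)\Bigr),\qquad\gamma_d=\frac{d(d+2)}{4(d+4)} .
\end{equation}
Moreover, with $\Lambda=\sqrt\ell/M$,
\begin{equation}\label{heat}
\sum_{2\le n\le\ell}\frac1N\sum_{q\in\T^*}|\lambda(q)|^n\le C\Lambda,\qquad\sum_{1\le n\le\ell}\max_{x,y}(P^n)_{xy}\le C\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Write $q=\xi/W\in[-\pi,\pi]^d$. Split the lattice ball into $O(W^{d-1})$ segments in the direction of the largest coordinate of $q$. The geometric sum over each segment is $O(1/|q|)$, so $|\lambda(q)|\le C/|\xi|$. For bounded $\xi$, a Riemann sum approximation of $1-\cos(\xi\cdot x)$ gives $\lambda(q)=\Phi(\xi)+O(|\xi|^2/W)$, where
\[
\Phi(\xi)=1-\frac{|\xi|^2}{2(d+2)}+\frac{|\xi|^4}{8(d+2)(d+4)}+O(|\xi|^6)
\]
is the characteristic function of the uniform law on the unit ball. Fix a small $\xi_0\in(0,1)$. Since $|\Phi|<1$ away from the origin, the two estimates show that $|\lambda(q)|\le1-c$ for $|\xi|\ge\xi_0$. For $|\xi|\le\xi_0$ we have $\lambda(q)>0$. This proves the first claim.

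We have $\tr P^n=N(P^n)_{00}$. By Hoeffding's inequality \cite[Theorem 2.8]{BLM}, the walk lifted to $\Z^d$ lies in $L\Z^d\setminus\{0\}$ at time $n\le\ell$ with probability at most $2d\exp(-L^2/(2\ell W^2))$. This is $O(M^{-\infty})$ by \eqref{LW}. Therefore
\[
\Bigl(\frac WL\Bigr)^d\tr P^n=\frac1{(2\pi)^d}\int_{[-\pi W,\pi W]^d}\lambda(\xi/W)^n\dd\xi+O(M^{-\infty}).
\]
By Parseval's identity the integral of $\lambda(\xi/W)^2$ is $(2\pi W)^d/M\le C$. So the region $|\xi|\ge\xi_0$ contributes $O(\ee^{-cn})$. For $|\xi|\le\xi_0$ we expand $\log\lambda$ and find
\[
\lambda(\xi/W)^n=\ee^{-\frac{n|\xi|^2}{2(d+2)}}\Bigl(1-\frac{n|\xi|^4}{4(d+2)^2(d+4)}\Bigr)
+O\Bigl(\ee^{-cn|\xi|^2}\Bigl(n|\xi|^6+n^2|\xi|^8+\frac{n|\xi|^2}W\Bigr)\Bigr).
\]
Gaussian integration yields \eqref{lclt}.

For $2\le n\le\ell$, let $n'\in\{n-1,n\}$ be even. By \eqref{lclt},
\[
(P^n)_{xy}\le\frac1N\sum_q|\lambda(q)|^n\le\frac1N\tr P^{n'}\le\frac C{M\sqrt n}.
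\]
Together with $P_{xy}\le1/M$, this gives \eqref{heat}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:trace}, the truncated Chebyshev series of $\tr f_i(H/2)$ equals, up to a deterministic constant,
\[
Z_i=\sum_{3\le n\le\ell}c_n(f_i)X_n .
\]
The following proposition is proved in Sections \ref{sec:graphs}--\ref{sec:small}. The truncation is removed in Section \ref{sec:conclusion}.

\begin{proposition}\label{prop:main}
We have
\begin{equation}\label{ZZ}
\avg{Z_1;Z_2}=\frac2\beta\sum_{3\le n\le\ell}n\,c_n(f_1)\,c_n(f_2)\tr S^n+O(\Delta).
\end{equation}
\end{proposition}

\subsection{Introduction of graphs}\label{sec:graphs}

Graphs may have loops and multiple edges, and are called \emph{simple} if they have neither. A \emph{labelling} of a graph $G$ is a map from its vertices to $\T$ that sends every edge to a bond. If $G$ has $m$ edges, we set
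\[
\hom(G)=\eps^m\,\#\{\text{labellings of }G\},\qquad\inj(G)=\eps^m\,\#\{\text{injective labellings of }G\}.
\]

Take $k\in\{1,2\}$ oriented polygons, the $i$-th having $n_i\ge1$ sides and corners numbered by $\Z/n_i\Z$. A \emph{gluing} $\Pi$ divides the set of all sides into pairs and identifies the two sides in each pair. For $\beta=2$ they are identified with opposite orientations. For $\beta=1$ either orientation may be chosen, separately for each pair. The result is a graph $G_\Pi$ with $m=\frac12\sum_in_i$ edges, whose vertices are classes of corners.

Each corner contains two ends of sides, and so does each half-edge of $G_\Pi$. The vertices are the connected components of this incidence relation. Hence:
\begin{equation}\label{link}
\text{\emph{the corners and the half-edges at a vertex alternate along a single cycle.}}
\end{equation}
In particular, the degree of a vertex is the number of its corners. At a vertex of degree one, two consecutive sides are folded onto each other. At any other vertex, each corner joins two distinct half-edges.

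Let $n_i\ge3$. We call $\Pi$ \emph{reduced} if $G_\Pi$ is connected and any three consecutive corners of a polygon lie at three different vertices. The set of reduced gluings is denoted by $\mathfrak R(n_1)$ or $\mathfrak R(n_1,n_2)$. The graph of a reduced gluing has no vertex of degree one. Conversely, if $G_\Pi$ is connected and simple and has no vertex of degree one, then $\Pi$ is reduced.

\begin{lemma}\label{lem:sandwich}
For $n,n_1,n_2\ge3$ we have $0\le\avg{X_n}\le\sum_{\Pi\in\mathfrak R(n)}\hom(G_\Pi)$ and
\begin{equation}\label{sandwich}
\sum_{\substack{\Pi\in\mathfrak R(n_1,n_2)\\G_\Pi\text{ simple}}}\inj(G_\Pi)\;\le\;\avg{X_{n_1};X_{n_2}}\;\le\sum_{\Pi\in\mathfrak R(n_1,n_2)}\hom(G_\Pi).
\end{equation}
\end{lemma}

\begin{proof}
Call a family of closed walks \emph{balanced} if together they cross each bond an even number of times ($\beta=1$), or equally often in both directions ($\beta=2$). The expectation of the product of their weights is $\eps^m$ if the family is balanced and has $2m$ steps, and is zero otherwise. Thus $\avg{H_{w_1};H_{w_2}}=\eps^m$ if $(w_1,w_2)$ is balanced but $w_1$ alone is not, and $\avg{H_{w_1};H_{w_2}}=0$ in all other cases. We have to count the pairs in $\mathcal W_{n_1}\times\mathcal W_{n_2}$ of the former kind.

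A labelling of $G_\Pi$ induces a closed walk along each polygon. Every balanced family arises in this way, as one sees by pairing off the crossings of each bond. If $w_1$ is not balanced, then some pair meets both polygons, so $G_\Pi$ is connected. If in addition $w_i\in\mathcal W_{n_i}$, then three consecutive corners have distinct labels, so $\Pi$ is reduced. This proves the upper bound in \eqref{sandwich}. The same argument with one polygon gives the bound on $\avg{X_n}$.

Conversely, take a reduced $\Pi$ with $G_\Pi$ simple, and an injective labelling. The induced walks lie in $\mathcal W_{n_i}$. Distinct edges are sent to distinct bonds, so each bond that is used is crossed exactly twice. The walks therefore determine both $\Pi$ and the labelling. By connectedness some bond is crossed exactly once by $w_1$, so $w_1$ is not balanced. This proves the lower bound.
\end{proof}

\subsection{Skeletons}

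For a connected graph $\Sigma$ and positive integers $b=(b_e)$ indexed by its edges, let $\Sigma_b$ be the graph in which each edge $e$ is replaced with a path of length $b_e$. Summing over the labels inside these paths gives
\begin{equation}\label{homS}
\hom(\Sigma_b)=\sum_{x\in\T^{V(\Sigma)}}\;\prod_{e}(S^{b_e})_{x_{e^-}x_{e^+}},
\end{equation}
where $e^\pm$ are the endpoints of $e$. Suppose that $\Sigma$ has $u$ vertices and $s$ edges. A spanning tree $\mathcal T$ then omits $r=s-u+1$ edges, and we call $r$ the \emph{rank} of $\Sigma$. Bound the factors outside $\mathcal T$ by their maxima and sum over the labels, starting from the leaves. As $P$ is stochastic, we get
\begin{equation}\label{tree}
\hom(\Sigma_b)\le N\,\cI^{\sum_eb_e}\prod_{e\notin\mathcal T}\max_{x,y}(P^{b_e})_{xy}\le N\,\cI^{\sum_eb_e}M^{-r}.
\end{equation}

Now let $\Pi$ be a gluing whose graph is connected and has no vertex of degree one. By \eqref{link}, a polygon that enters a vertex of degree two leaves it through the other half-edge. We call $\Pi$ \emph{cyclic} if all degrees equal two.

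If $\Pi$ is not cyclic, then $G_\Pi$ consists of paths joining the vertices of degree at least three, and the polygons follow these paths from end to end. The corners at such vertices cut the $i$-th polygon into $s_i\ge1$ arcs, and each path is covered by exactly two arcs. Choose one of these corners on each polygon as the origin, and regard the arcs as sides. This yields a gluing $\Sigma$ whose graph is connected and has all degrees at least three. We call such a gluing a \emph{skeleton}, and use the same letter for its graph. We have $G_\Pi=\Sigma_b$, and $n_i$ equals the sum $n_i(\Sigma,b)$ of the lengths $b_e$ over the sides of the $i$-th polygon of $\Sigma$.

Specifying $\Pi$ together with its chosen corners is equivalent to specifying $\Sigma$, $b$, and the positions of these corners in $\Z/n_i\Z$. Hence, for any function $F$ of graphs,
\begin{equation}\label{resum}
\sum_\Pi F(G_\Pi)=\sum_\Sigma\;\sum_{b\,:\,n_i(\Sigma,b)=n_i\ \forall i}\Bigl(\prod_{i=1}^k\frac{n_i}{s_i}\Bigr)F(\Sigma_b),
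\end{equation}
where $\Pi$ ranges over the noncyclic gluings just described, with given $n_i$.

In a skeleton $3u\le2s$. This is the $2/3$-rule of \cite{EK0,EK1}, which here has no exceptions. It implies
\begin{equation}\label{23}
r\ge1+s/3,\qquad1\le u\le2r-2,
\end{equation}
and $u=2r-2$ exactly when $\Sigma$ is \emph{cubic}, meaning that all degrees equal three.

\subsection{The leading term}\label{sec:leading}

In a cyclic gluing $G_\Pi$ is a cycle, and the polygons run around it without turning back. For $k=1$ the polygon goes around twice, so there is at most one cyclic gluing. For $k=2$ each polygon goes around once, so $n_1=n_2=n$. There are then $2n/\beta$ cyclic gluings, given by a relative shift and, if $\beta=1$, a relative orientation. Each has $\hom(G_\Pi)=\tr S^n$. The cyclic gluings thus produce the main term of \eqref{ZZ}.

Let $s_*$ be a constant, to be chosen in Section \ref{sec:large}. A skeleton is \emph{small} if it has at most $s_*$ edges, and \emph{large} otherwise. We call a gluing of two polygons with $n_i\ge3$ \emph{regular} if it is cyclic, or if it has a small cubic skeleton and $b_e\ge3$ for all $e$. The graph of a regular gluing is simple, so the gluing is reduced. Lemma \ref{lem:sandwich} gives
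\[
\Bigl|\avg{X_{n_1};X_{n_2}}-\sum_{\Pi\text{ regular}}\hom(G_\Pi)\Bigr|\le\sum_{\substack{\Pi\text{ reduced,}\\\text{not regular}}}\hom(G_\Pi)+\sum_{\Pi\text{ regular}}\bigl(\hom(G_\Pi)-\inj(G_\Pi)\bigr).
\]
The coefficients $c_n(f_i)$ are bounded. To prove Proposition \ref{prop:main}, it is therefore enough to show that the following four sums, taken over gluings with $3\le n_1,n_2\le\ell$, are $O(\Delta)$:
\begin{itemize}
\item[(a)] the sum of $\hom(G_\Pi)$ over reduced gluings with a large skeleton;
\item[(b)] the sum of $\hom(G_\Pi)$ over reduced gluings that have a small skeleton but are not regular;
\item[(c)] the sum of $\hom(G_\Pi)-\inj(G_\Pi)$ over regular gluings;
\item[(d)] the sum of $c_{n_1}(f_1)c_{n_2}(f_2)\hom(G_\Pi)$ over regular gluings that are not cyclic.
\end{itemize}

\subsection{The error terms: large skeletons}\label{sec:large}

The next bound holds for walks of any length. We assign $s=0$ to the cyclic gluings.

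\begin{lemma}\label{lem:count}
Let $k\in\{1,2\}$, $n_i\ge3$ and $\sum_in_i=2m$. The sum of $\hom(G_\Pi)$ over the reduced gluings whose skeleton has $s$ edges vanishes for $s>m$, and for $0\le s\le m$ is at most
\[
\frac NM\Bigl(\prod_in_i\Bigr)\,\cI^m\bigl(8mM^{-1/3}\bigr)^s .
\]
\end{lemma}

\begin{proof}
For $s=0$ there are at most $\prod_in_i$ gluings, each contributing $\tr S^m\le N\cI^m/M$. Let $s\ge1$. There are at most $2s\cdot2^s(2s-1)!!\le8^ss!$ skeletons with $s$ edges, and at most $\binom{m-1}{s-1}\le m^s/s!$ choices of $b$ with $\sum_eb_e=m$. Now apply \eqref{resum}, \eqref{tree} and \eqref{23}.
\end{proof}

It follows that (a) is at most
\[
C\,\frac NM\,\ell^4\sum_{s>s_*}\bigl(8M^{\mu-1/3}\bigr)^s .
\]
Since $\mu<1/3$, we can fix $s_*$ so that this is $O(\Delta)$. From now on the number of small skeletons is bounded, and we may treat them one at a time.

\subsection{The error terms: small skeletons}\label{sec:small}

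Let $\Sigma$ be any connected graph of bounded size, with $u$ vertices and rank $r\ge2$. By \eqref{tree} and \eqref{heat}, the sum over the length of an edge costs $C\ell$ if the edge is in the spanning tree, and $C\Lambda$ otherwise. Thus
\begin{equation}\label{power}
\ell^2\sum_{b\,:\,b_e\le\ell\ \forall e}\hom(\Sigma_b)\le CN\ell^{u+1}\Lambda^r .
\end{equation}
The factor $\ell^2$ accounts for $n_1n_2$ in \eqref{resum}. On the other hand,
\begin{equation}\label{target}
N\ell^{2r-2}\Lambda^r=\Delta\,\bigl(\ell^{5/2}/M\bigr)^{r-2}\le\Delta .
\end{equation}
So \eqref{power} is $O(\Delta)$ whenever $u\le2r-3$. For a cubic skeleton we have to gain one factor $\ell$.

\paragraph{Estimate of (b).}
If $\Sigma$ is not cubic then $u\le2r-3$, and we are done. Otherwise $b_e\le2$ for some edge $e$. Since the gluing is reduced, $e$ is not a loop. Choose a spanning tree containing $e$. The sum over $b_e$ now costs $O(1)$ instead of $C\ell$, which is the required gain.

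\paragraph{Estimate of (c).}
A labelling that is not injective agrees at two distinct vertices $p,p'$. Hence
\[
\hom(G)-\inj(G)\le\sum_{\{p,p'\}}\hom(G/pp'),
\]
where $G/pp'$ is the graph in which $p$ and $p'$ are merged and all edges are kept.

Let $G=\Sigma_b$ with $\Sigma$ cubic. There are boundedly many ways to say on which vertex, or inside which edge, of $\Sigma$ each of $p,p'$ lies. Fix one. Make $p$ and $p'$ vertices of $\Sigma$, cutting edges where necessary, and merge them. We obtain a connected graph $\Sigma'$ of rank $r'=r+1$ with at most $u+1=2r'-3$ vertices. Moreover $G/pp'=\Sigma'_{b'}$, where $b'$ determines $b$ and $\{p,p'\}$. So \eqref{power} for $\Sigma'$ gives the bound $O(\Delta)$.

For a cycle of length $n\le\ell$ there are at most $2\ell$ gluings and $\ell$ choices of $p$. Here $G/pp'$ is a figure eight, whose two lengths determine $n$ and $p'$. So \eqref{power} applies with $u=1$ and $r=2$, and again gives $O(\Delta)$.

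\paragraph{Estimate of (d).}
Fix a small cubic skeleton $\Sigma$. By \eqref{resum} we have to estimate
\begin{equation}\label{osc}
\sum_{b\,:\,b_e\ge3\ \forall e}\ind{n_1,n_2\le\ell}\;n_1c_{n_1}(f_1)\;n_2c_{n_2}(f_2)\,\hom(\Sigma_b),\qquad n_i=n_i(\Sigma,b).
\end{equation}
Following \cite{EK1}, call an edge \emph{domestic} if its two sides belong to the same polygon. Go once around the cycle \eqref{link} at some vertex. The polygon to which the current corner belongs changes an even number of times, and it changes precisely at the half-edges that are not domestic. So an odd number of the three half-edges are domestic. A loop supplies two half-edges, so there is a domestic edge $e_0$ that is not a loop.

By symmetry we may assume that $e_0$ belongs to the first polygon. Then $n_1=n'+2b_{e_0}$, where $n'$ and $n_2$ do not depend on $b_{e_0}$. Choose a spanning tree $\mathcal T$ containing $e_0$. Inserting $(S^n)_{xy}=N^{-1}\sum_q(\cI\lambda(q))^n\ee^{\ii q\cdot(x-y)}$ into \eqref{homS} gives
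\[
\hom(\Sigma_b)=N^{1-r}\sum_{(q_e)}\prod_e\bigl(\cI\lambda(q_e)\bigr)^{b_e}.
\]
Here the momenta $q_e\in\T^*$ are conserved at each vertex. The $r$ momenta outside $\mathcal T$ are free and determine the others.

We sum over $b_{e_0}$ first. For all $n'\ge0$ and all $q$ we claim that
\begin{equation}\label{abel}
\Bigl|\sum_{j\ge3\,:\,n'+2j\le\ell}(n'+2j)\bigl(\cI\lambda(q)\bigr)^j\,c_{n'+2j}(f_1)\Bigr|\le C\ell .
\end{equation}
If $\lambda(q)<0$, this is clear from $|\cI\lambda(q)|\le1-c$. If $\lambda(q)\ge0$, then $(n'+2j)(\cI\lambda(q))^j$ is a product of two monotone sequences, bounded by $\ell$ and $C$ respectively. Its supremum and total variation are therefore $O(\ell)$, and \eqref{abel} follows from \eqref{cbounds} by summation by parts.

The remaining factors are estimated in absolute value. We have $|n_2c_{n_2}(f_2)|\le C\ell$. Each of the other $u-2$ tree edges contributes $C\ell$, uniformly in the momenta. Each edge outside $\mathcal T$, summed over its length and averaged over its momentum, contributes $C\Lambda$ by \eqref{heat}. Thus \eqref{osc} is $O(N\ell^u\Lambda^r)$ with $u=2r-2$, which is $O(\Delta)$ by \eqref{target}. This proves Proposition \ref{prop:main}. \qed

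\subsection{Conclusion of the proof of Theorem \ref{thm:main}}\label{sec:conclusion}

We measure real random variables in the seminorm $\|Z\|=N^{-1}|\avg Z|+N^{-1/2}(\var Z)^{1/2}$. By Lemmas \ref{lem:sandwich} and \ref{lem:count},
\begin{equation}\label{moments}
0\le\avg{X_n}\le Cn\frac NM,\qquad\var X_n\le Cn^2\frac NM\qquad(n\le\ell).
\end{equation}
For $n>\ell$ the same lemmas bound both quantities by $Nn^2\cI^n(n+1)(8n/\ell)^n$. With Lemma \ref{lem:trace} we obtain
\begin{equation}\label{Tn}
\|\tr T_n(H/2)\|\le C\quad(n\le\ell),\qquad\|\tr T_n(H/2)\|\le(Cn/\ell)^n\quad(n>\ell).
\end{equation}

Write $f^{[\ell]}=c_0(f)+2\sum_{1\le n\le\ell}c_n(f)T_n$. We claim that
\begin{equation}\label{trunc}
\bigl\|\tr(f_i-f_i^{[\ell]})(H/2)\bigr\|=O(M^{-\infty}).
\end{equation}
Let $t_*=\sqrt{\ell/\eta}$, so that $\eta t_*=\ell/t_*$ is a positive power of $M$. Split $f_i=g+h$, where
\[
g(x)=\int_{-t_*}^{t_*}\widehat\phi_i(\eta t)\,\ee^{\ii t(E_i-x)}\dd t .
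\]
By the decay of $\widehat\phi_i$, both $\sup|h|$ and $\sup|h'|$ are $O(M^{-\infty})$. We recall the Jacobi--Anger expansion and the standard bound on Bessel functions \cite[\S\S10.12, 10.14]{DLMF}: for real $t$,
\begin{equation}\label{bessel}
\ee^{-\ii tx}=J_0(t)+2\sum_{n\ge1}(-\ii)^nJ_n(t)T_n(x),\qquad|J_n(t)|\le\frac{(|t|/2)^n}{n!} .
\end{equation}
They show that $|c_n(g)|\le C\eta^{-1}(2t_*/n)^n$, and that the Chebyshev series of $g$ converges to $g$ locally uniformly on $\C$. Hence
\[
f_i-f_i^{[\ell]}=h-h^{[\ell]}+2\sum_{n>\ell}c_n(g)T_n .
\]
By \eqref{Tn}, the last two terms contribute to \eqref{trunc} at most
\[
C\ell\sup|h|+C\eta^{-1}\sum_{n>\ell}(Ct_*/\ell)^n=O(M^{-\infty}).
\]
For the first term we use $|\tr h(H/2)|\le N\sup|h|$ and the following consequence of the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. If a function of independent variables changes by at most $d_j$ when the $j$-th variable is changed, then its variance is at most $\frac12\sum_jd_j^2$. Changing $A$ on one of the $NM/2$ bonds perturbs $H/2$ by a matrix of trace norm at most $2\sqrt\eps$. By differentiation along the perturbation, $\tr h(H/2)$ then changes by at most $2\sqrt\eps\,\sup|h'|$. So $\var\tr h(H/2)\le CN\sup|h'|^2$, and \eqref{trunc} follows.

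Since $\|Z_i\|\le C\ell$, we deduce from \eqref{trunc}, the Cauchy--Schwarz inequality and Proposition \ref{prop:main} that
\begin{equation}\label{cov}
N^2\avg{Y_1;Y_2}=\avg{Z_1;Z_2}+N\,O(M^{-\infty})=\frac2\beta\,\cV+O(\Delta).
\end{equation}
In the last step we used $\tr S^n-\tr P^n=O(nN/M^2)$ for $n\le\ell$, and \eqref{cbounds} for the terms $n>\ell$ of $\cV$.

Likewise, \eqref{trunc}, Lemma \ref{lem:trace}, \eqref{moments} and \eqref{cn} give
\[
\avg{Y_i}=c_0(f_i)-c_2(f_i)+O(\ell^2/M)=\frac2{v_i}(1-\cos2\theta_i)+O(\eta)=2\pi\nu(E_i)+O(\eta),
\]
where we used $\ell^2/M\le M^{-1/3}\le\eta$. Finally $\Delta/N^2\asymp(LW)^{-d}M^{-\delta}$, so \eqref{cov} implies \eqref{main}. \qed

\section{Proof of Theorems \ref{thm:var} and \ref{thm:corr}}\label{sec:asymptotics}

\subsection{Reduction to scalar sums}

Let $d\le4$ and $v=\sqrt{1-E^2}=\pi\nu/2$. Define
\[
\cS_\sigma=\sum_{n\ge1}n^\sigma c_n(f_1)c_n(f_2),
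\]
and note that $\cS_\sigma=O(1)$ for $\sigma<-1$. We insert \eqref{lclt} into \eqref{Theta}, using \eqref{cbounds} for $n>\ell$. The error terms of \eqref{lclt} contribute at most $C\sum_{n\le\ell}n^{1-d/2}(n^{-2}+W^{-1})$, which is $O(1)$ because $\ell\le CW^{d/3}$. Hence
\begin{equation}\label{ThetaS}
\Theta=\frac{1+O(\omega+\eta)}{2\beta\pi^2\nu^2}\Bigl(\frac{d+2}{2\pi}\Bigr)^{d/2}\bigl(\cS_{1-d/2}-\gamma_d\,\cS_{-d/2}\bigr)+O(1).
\end{equation}

\begin{lemma}\label{lem:sums}
Let $B$ be an amplitude and $I_\sigma(\vartheta)=\sum_{n\ge1}n^\sigma\ee^{\ii n\vartheta}B(n\eta)$. For $\sigma\in\{\frac12,0,-\frac12\}$ and $\eta\le|\vartheta|\le\pi$,
\begin{align*}
I_\sigma(0)&=\eta^{-1-\sigma}\Bigl(\int_0^\infty t^\sigma B(t)\dd t+O(\sqrt\eta)\Bigr),\\
I_\sigma(\vartheta)&=B(0)\,\Gamma(1+\sigma)(-\ii\vartheta)^{-1-\sigma}+O\bigl(1+\eta|\vartheta|^{-2-\sigma}\bigr).
\end{align*}
Moreover, $I_{-1}(0)=-B(0)\log\eta+O(1)$ and $I_{-1}(\vartheta)=-B(0)\log|\vartheta|+O(1)$.
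\end{lemma}

\begin{proof}
The function $t^\sigma B(\eta t)$ has total variation $O(1+\eta^{-\sigma})$ on $[1,\infty)$. Comparing the sum with the integral gives the first formula.

For the others, let $\sigma\in\{\frac12,0,-\frac12,-1\}$ and write $B(t)=B(0)\ee^{-t}+tB_1(t)$, where $B_1$ is again an amplitude. The first part contributes $B(0)\sum_nn^\sigma\ee^{-nz}$ with $z=\eta-\ii\vartheta$. For $\sigma=-1$ this sum is $-\log(1-\ee^{-z})$. For $\sigma>-1$ it is $\Gamma(1+\sigma)z^{-1-\sigma}+O(1)$, uniformly for $\re z>0$ and $|z|\le4$, by the expansion of the polylogarithm \cite[(25.12.12)]{DLMF}. This gives the stated main terms, within the stated errors.

The second part contributes $\eta\sum_nn^{1+\sigma}\ee^{\ii n\vartheta}B_1(n\eta)$. This is $O(1)$ if $\sigma=-1$. Otherwise we apply a smooth dyadic partition of unity to the sum. The $j$-th derivative of $t\mapsto B_1(\eta t)$ is $O(t^{-j})$, so three summations by parts bound the piece $n\asymp R$ by $CR^{2+\sigma}\min\{1,(R|\vartheta|)^{-3}\}$. As $0<2+\sigma<3$, the sum over dyadic $R$ is $O(|\vartheta|^{-2-\sigma})$.
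\end{proof}

Now insert \eqref{cn} into $\cS_\sigma$ and use $2\re x\,\re y=\re(x\bar y)+\re(xy)$. The terms $n>\ell$ are negligible both before and after this substitution. The frequency $\theta_1+\theta_2$ stays away from $2\pi\Z$, so it contributes $O(1)$ by Lemma \ref{lem:sums}. Therefore, for $\sigma\in\{\frac12,0,-\frac12,-1\}$,
\begin{equation}\label{SI}
\cS_\sigma=\tfrac12\re I_\sigma(\theta_1-\theta_2)+O(1),\qquad B=a_1\overline{a_2},\qquad B(0)=\frac4{v^2}+O(\omega+\eta).
\end{equation}

\subsection{The two regimes}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Here $\theta_1=\theta_2$. For $d\le3$, \eqref{SI}, Lemma \ref{lem:sums} and \eqref{cn} give
\[
\cS_{1-d/2}=v^{-d/2}\eta^{d/2-2}\bigl(V_d(\phi_1,\phi_2)+O(\sqrt\eta)\bigr),\qquad\cS_{-d/2}=O(\eta^{d/2-3/2}).
\]
They also give $\cS_{-1}=2v^{-2}|\log\eta|+O(1)$, which covers $d=4$. Substitute into \eqref{ThetaS} and use $v=\pi\nu/2$.
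\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Here $\vartheta=\theta_1-\theta_2$ satisfies $\omega\le\vartheta\le\pi$ and $\vartheta=(\omega/v)(1+O(\omega))$. For $d\le3$ one checks that $K_d=2\pi^{d/2}\,\Gamma(2-d/2)\re\bigl((-\ii)^{d/2-2}\bigr)$. Hence \eqref{SI} and Lemma \ref{lem:sums} give
\[
\cS_{1-d/2}=(\pi v)^{-d/2}\omega^{d/2-2}\bigl(K_d+O(\sqrt\omega+\eta/\omega)\bigr),\qquad\cS_{-d/2}=O(\omega^{d/2-3/2}).
\]
They also give $\cS_{-1}=2v^{-2}|\log\omega|+O(1)$. With \eqref{ThetaS}, this proves (i) and (iii).

For (ii) we need $\cS_0$ up to a bounded error. By Parseval's identity,
\[
\cS_0=\frac1{2\pi}\int_{-1}^1\frac{f_1(x)f_2(x)}{\sqrt{1-x^2}}\dd x-\frac12c_0(f_1)c_0(f_2).
\]
In the case (C2) we have $\sup|f_1f_2|=O(M^{-\infty})$, since $\omega\ge M^\tau\eta$. Thus $\cS_0=O(1)$.

In the case (C1) we have $|x-E_i|f_i(x)\le1$, which implies $\int|x-E|f_1f_2\le2\pi$. Also $f_1f_2=O(\eta^2(1+|x|)^{-4})$ for $|x|\ge1-\kappa/2$. We may therefore replace $\sqrt{1-x^2}$ with $v$ and integrate over $\R$, at a cost $O(1)$. The convolution of two Cauchy kernels is a Cauchy kernel, and we find
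\[
\cS_0=\frac{4\eta}{v(\omega^2+4\eta^2)}+O(1).
\]
In both cases $(\omega+\eta)(|\cS_0|+|\cS_{-1}|)=O(1)$. Since $\gamma_2=1/3$, \eqref{ThetaS} becomes
\[
\Theta=\frac{\cS_0-\cS_{-1}/3}{\beta\pi^3\nu^2}+O(1),
\]
which is (ii).
\end{proof}

\subsection{Comparison with the leading term of Erd\H{o}s and Knowles}\label{sec:compare}

Let $d$ be arbitrary again. In \cite{EK1} the function $\Theta$ is defined as in \eqref{Theta}, with $\cV$ replaced by the value of the dumbbell skeletons from \cite[Section 4.3]{EK1}. With the cutoff $\ell=M^\mu$, and with $n$ standing for their $b_3+b_4$, this value is
\[
\cV_{\rm main}=\sum_{n\ge3}\;\sum_{b_1,b_2\ge0}\ind{n+b_1+b_2\le\ell/2}\;n\,g_{1,n+2b_1}\,g_{2,n+2b_2}\,\cI^{b_1+b_2}\tr S^n .
\]
Up to an error $O(M^{-\infty})$, caused by a cutoff in $t$, the coefficients are
\[
g_{i,n}=\sum_{j\ge0}\eps^j\int_\R\widehat\phi_i(\eta t)\,\ee^{\ii tE_i}\alpha_{n+2j}(t)\dd t,\qquad\alpha_n(t)=2(-\ii)^n\,\frac{n+1}t\,J_{n+1}(t).
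\]
The Bessel recurrence gives $\alpha_n=(-\ii)^nJ_n-(-\ii)^{n+2}J_{n+2}$. By \eqref{bessel} we therefore have
\[
g_{i,n}=\tilde c_{i,n}-\tilde c_{i,n+2},\qquad\tilde c_{i,n}=\sum_{j\ge0}\eps^jc_{n+2j}(f_i)=c_n(f_i)+O(1/M).
\]
By \eqref{cbounds}, these coefficients are $O(M^{-\infty})$ for $n>\ell/6$. So we may replace the constraint in $\cV_{\rm main}$ with $n,b_1,b_2\le\ell/6$. The sums over $b_1$ and $b_2$ then telescope:
\[
\sum_{0\le b\le\ell/6}\cI^bg_{i,n+2b}=\tilde c_{i,n}+\eps\sum_{1\le b\le\ell/6}\cI^{b-1}\tilde c_{i,n+2b}+O(M^{-\infty})=c_n(f_i)+O(\ell/M).
\]
Since $\sum_{n\le\ell}n\tr S^n\le C\ell^2N/M$, we conclude as in \eqref{cov} that $\cV_{\rm main}=\cV+O(\Delta)$. The two definitions of $\Theta$ thus differ by $O(M^{-\delta})$, and Theorems \ref{thm:main}--\ref{thm:corr} hold for either of them.

\end{document}
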